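# Infinite subharmonic cascade of crossroll oscillations in binary fluid convection caused by a slow thermal mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** The oscillatory competition of two perpendicular sets of convection rolls is analyzed in the untruncated three-dimensional field equations of a binary mixture with positive Soret coupling. The plates are rigid and impermeable and follow their thermostats through an arbitrarily small thermal resistance. For every Lewis number below 34/131 we prove that, at suitable values of the other parameters, the subharmonic cascade (SC) is infinite. Stable oscillations with every winding number $n=1,2,3,\dots$ occur in successive windows of the Rayleigh number and coexist with stable crossrolls (CRs). The windows accumulate like $\Lambda^{-n}$ and shrink like $\Lambda^{-2n}$. The limit of $\Lambda$ at small resistance is determined.

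---

When two equivalent patterns compete in a steadily driven fluid, a slowly relaxing field can make them take turns. Binary mixtures heated from below with positive separation ratio $\psi$ are a well-studied example. There the intensities $X$ and $Y$ of two perpendicular roll sets pulsate in opposite phase [1]. Jung, Huke, and Lücke [2] found numerically that these pulsations end in an SC. The orbit winds $n$ times around each of two stable CR states, and its period is proportional to $n$. They resolved $n\le5$. Later work mapped the stability of the stationary patterns [3], while the few-mode models of Refs. [4,5] did not reproduce the SC. To our knowledge, neither an infinite cascade of these oscillations nor a scaling law for it has been derived from the field equations.

Here we derive both. We locate a point at which the field equations reduce rigorously to an oscillator coupled to one slow mode, and we compute the return map of that oscillator. The slow mode is the plate temperature. This point lies at small Prandtl number in an elongated cell, so the theorem does not cover the ethanol–water parameters of Ref. [2].

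We measure lengths in units of the layer thickness and time in units of the concentration diffusion time. Let $R$, $\sigma$, $L$ be the Rayleigh, Prandtl, and Lewis numbers, and let $r\propto R$ be the reduced Rayleigh number. Put
$$E=L/\sigma,\qquad R_T=R(1+\psi),\qquad S=R\psi/L .$$
Write the deviations of temperature and concentration from conduction as $L\theta$ and $\psi(c+L\theta)$. With $D_t=\partial_t+\mathbf u\cdot\nabla$, $\nabla\cdot\mathbf u=0$, and $w=u_z$, the Oberbeck–Boussinesq equations read
$$
\begin{aligned}
E\,D_t\mathbf u&=-\nabla\varpi+\nabla^2\mathbf u+(R_T\theta+Sc)\,\mathbf e_z,\\
L\,D_t\theta&=\nabla^2\theta+w,\qquad D_tc=\nabla^2c-\nabla^2\theta .
\end{aligned}\tag{1}
$$
At $z=\mp\frac12$ we impose $\mathbf u=0$, $\partial_zc=0$, and $\theta=\pm\Theta(t)$. The heat balance of the plates is
$$t_p\dot\Theta=-\Theta+b\,\langle\partial_z\theta\rangle_{z=-1/2}.\tag{2}$$
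Here $t_p$ is their relaxation time, and $b$ is the thermal resistance between plate and thermostat relative to that of the layer. Ideal thermostats have $b=0$. Single brackets are lateral averages, and $\langle\cdot,\cdot\rangle$ includes integration over $z$.

The periodic cell has sides $2\pi/a$ and $2\pi N/a$, with $N$ even. The roll sets have the perpendicular wave vectors $(\pm a,a)$ and amplitudes $A_1,B_1$. Each carries a sideband $(\pm a,a+a/N)$, with amplitudes $A_2,B_2$. Their intensities are
$$X=A_1^2+A_2^2,\qquad Y=B_1^2+B_2^2 .$$
We consider flows with two symmetries that the oscillations of Ref. [2] also have: rotation by $180^\circ$ about the vertical, and the mirror glide $(x,y,z)\to(x+\pi/a,y,-z)$. The amplitudes are then real. Stability always refers to this class of flows.

The roll sets are exchanged by $\mathcal S:(x,y)\to(-x,y+\pi N/a)$, which acts as $A_1\leftrightarrow B_1$, $A_2\leftrightarrow-B_2$. We call a stationary pattern of both sets a square state if it is invariant under $\mathcal S$, and a CR state if $X\ne Y$.

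**Theorem.** *Let $0<L<34/131$ and $0<\alpha<\alpha_*$, where $\alpha_*\approx0.458$ solves $2\alpha+\alpha^{1+1/\alpha}=1$. There is an $N$ such that, for every sufficiently small $b>0$, one can choose positive $\psi,\sigma,a,t_p$ with the following properties.*

*(i) There are disjoint $r$-intervals $I_1>I_2>\cdots$ accumulating at some $r_\infty$. For $r\in I_n$, Eqs. (1) and (2) have an orbitally asymptotically stable solution of period $\tau_n$. It winds $n$ times around one CR state and then $n$ times around its image under $\mathcal S$. A time shift by $\tau_n/2$ acts on it as $\mathcal S$, and no roll amplitude ever vanishes.*

*(ii) On an interval containing all $I_n$, both CR states are asymptotically stable and the square state between them is unstable.*

*(iii) For large $n$, $I_n$ is the full stability window of this oscillation. Its center $r_n$, its width $\delta r_n$, and the period obey*
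$$r_n-r_\infty\sim C_1\Lambda^{-n},\qquad\delta r_n\sim C_2\Lambda^{-2n},\qquad\tau_n=n\frac{2\pi}{\omega}+C_3+o(1),\tag{3}$$
*with $C_1,C_2,\omega>0$ and $\Lambda>1$.*

*(iv) As $b\to0$, $\tau_n/(n\tau_1)\to1$ uniformly in $n$, and $\Lambda$ tends to the unique root larger than one of*
$$\Lambda-1+\alpha=(1-\alpha)(\Lambda-1)^{1/(1-\alpha)}.\tag{4}$$

*Properties (i)–(iii) persist under small changes of $L,\psi,\sigma,a,b,t_p$.*

To leading order, $\alpha$ is the relaxation rate of the plates divided by the growth rate of the instability of the square state. The proof passes from the conductive state to the stationary patterns and then to the oscillations.

We first make the four roll modes critical while all other modes decay. For wave number $k$, put $\kappa=k^2$. Let $G_D$ and $G_N$ be the Dirichlet and Neumann inverses of $\kappa-\partial_z^2$. Stationary onset with vertical velocity profile $W$, where $W=W'=0$ at the plates, is governed by the form
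$$\mathcal Q_\kappa(W)=\|W''-\kappa W\|^2-\kappa R_T\langle W,G_DW\rangle-\kappa S\langle W,G_NW\rangle .$$
We work near the point at which the critical wave number reaches zero [6],
$$S=720,\qquad R_T=720\cdot\tfrac{34}{131}.\tag{5}$$
It corresponds to $\psi=131L/(34-131L)>0$.

At this point $\mathcal Q_\kappa$ is positive for every $\kappa>0$. If $\int W=0$, which includes all odd $W$, Wirtinger's inequality gives
$$\mathcal Q_\kappa\ge(16\pi^4-R_T-S)\|W\|^2>0 .$$
Any other even $W$ can be normalized to $W=V+U$, with $V=(\frac14-z^2)^2$ and $\int U=0$. Here $\int V=1/30$ and $V''''=24$. Using $\kappa/(\kappa+\lambda)\le\kappa/\lambda$ on every nonzero eigenvalue $\lambda$ of $-\partial_z^2$, we obtain
$$\mathcal Q_\kappa(W)\ge\|U''\|^2+\kappa\,\mathcal Q'(W,W)+\kappa^2/900,$$
where $\mathcal Q'=\partial_\kappa\mathcal Q_\kappa|_{\kappa=0}$. Integration and Wirtinger's inequality give
$$\mathcal Q'(V,V)=\frac4{105}-\frac{131R_T}{831600}-\frac S{83160}=0,$$
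$$\mathcal Q'(U,U)\ge\Big(8\pi^2-\frac{R_T}{\pi^2}-\frac S{4\pi^2}\Big)\|U\|^2\ge0 .$$

Expand $U=\sum_{j\ge1}U_j\cos2\pi j(z+\frac12)$ and put $\lambda_j=4\pi^2j^2$. The corresponding coefficients of $V$ are $-48/\lambda_j^2$, so
$$\mathcal Q'(V,U)=-\sum_j\frac{e_jU_j}{2\lambda_j},\qquad e_j=96-\frac{R_T}{15}-\frac{48(S+R_T)}{\lambda_j^2}.$$
We have $0<e_1<56$ and $0<e_j<84$. Completing squares therefore yields
$$\mathcal Q_\kappa(W)\ge\kappa^2\Big(\frac1{900}-\sum_j\frac{e_j^2}{2\lambda_j^4}\Big)>4\times10^{-4}\,\kappa^2 .$$

Near $\kappa=0$ the lowest eigenvalue of $\mathcal Q_\kappa$ is simple and analytic, and it thus begins with a positive multiple of $\kappa^2$. Changing $S$ shifts its constant term. Changing $R_T$ shifts its linear term but not its constant term. By the implicit function theorem we can place its two zeros at
$$k_1^2=2a^2,\qquad k_2^2=a^2[1+(1+1/N)^2]$$
for all small $a$. We can also vary the growth rates $g_1,g_2$ at these wave numbers independently. The glide symmetry allows even $W$ only when $k_x$ is an odd multiple of $a$. No such lattice mode has $k_1<k<k_2$, and the only ones at $k_1,k_2$ are the four roll modes.

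Oscillatory instabilities are absent. Suppose $s$ is an eigenvalue with $\operatorname{Re}s\ge0$. Then
$$\theta=(Ls+G_D^{-1})^{-1}w,\qquad c=(s+G_N^{-1})^{-1}(w-Ls\theta).$$
Testing the momentum equation with $\mathbf u$ shows that $s\mathcal N$ is real and at most $-\mathcal Q_\kappa(w)/\kappa\le0$, where
$$
\begin{aligned}
\mathcal N={}&E\|\mathbf u\|^2+R_TL\langle w,G_D(Ls+G_D^{-1})^{-1}w\rangle\\
&+S\langle w,G_N(s+G_N^{-1})^{-1}w\rangle+SL\langle w,(s+G_N^{-1})^{-1}\theta\rangle .
\end{aligned}
$$
The two middle terms have nonnegative real parts. The last is bounded by $SL\|w\|^2/(\pi^2k^2)\le SL\|\mathbf u\|^2/\pi^4$. For $\sigma<\pi^4/S$ we get $\operatorname{Re}\mathcal N>0$, and hence $s=0$. Since $\mathcal N\neq0$ there, the zero eigenvalue is semisimple. Modes without flow and laterally uniform modes decay, a constant $c$ being excluded by the glide symmetry.

The center manifold theorem [7] now applies, with $g_1,g_2,1/t_p$ as small parameters. It gives a locally attracting invariant manifold, of any prescribed finite smoothness and respecting $\mathcal S$, with coordinates $A_1,B_1,A_2,B_2,\Theta$. We compute its cubic coefficients for
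$$a=a_0/N,\qquad E=E_0N,\qquad N\to\infty,\tag{6}$$
so that $k$ and $1/E$ are of the same small order. The solutal term below is familiar from long-wave convection [8], and so is the mean flow [9].

At criticality and $\Theta=0$, testing Eq. (1) with a critical mode $(\tilde{\mathbf u},\tilde\theta,\tilde c)$ gives the exact identity
$$E\langle\tilde{\mathbf u},D_t\mathbf u\rangle+S\langle\tilde c,D_tc\rangle+L\langle R_T\tilde\theta+S\tilde c,D_t\theta\rangle=0 .\tag{7}$$
Let $f=f_1+f_2$ be the planform, split according to the wave numbers $k_1,k_2$. Up to relative errors $O(k^2)$, the first-order fields are
$$\mathbf u^{(1)}=(V'\nabla f,\,-V\nabla^2f),\qquad c^{(1)}=f/30,$$
and $\theta^{(1)}=O(k^2)$.

At second order, $w,\theta,c$ are odd in $z$. On such fields the inverse operators are bounded uniformly in the wave vector. Inertia drives a horizontal flow of size $Ek^3=O(k^2)$, whereas buoyancy drives one of size $O(k^3)$. Consequently $w^{(2)},\theta^{(2)}=O(k^3)$, and
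$$\partial_zc^{(2)}=V|\nabla f|^2/30+O(k^3).$$
Let $\bar{\mathbf U}$ be the depth average of the horizontal part of $\mathbf u^{(2)}$. The cubic part of Eq. (7) becomes
$$
\begin{aligned}
\langle\tilde f\,\partial_tf\rangle={}&-\|V\|^2\langle|\nabla f|^2\nabla f\cdot\nabla\tilde f\rangle-\langle\tilde f\,\bar{\mathbf U}\cdot\nabla f\rangle\\
&-\frac{900E}S\langle\tilde{\mathbf u},\mathbf u^{(1)}\!\cdot\!\nabla\mathbf u^{(2)}+\mathbf u^{(2)}\!\cdot\!\nabla\mathbf u^{(1)}\rangle+O(k^5).
\end{aligned}\tag{8}
$$
All three displayed terms turn out to be of order $k^4$.

In the first and third terms we may put $k_1=k_2$, at the cost of $O(k^5)$. The horizontal inertial forcing is then the gradient
$$\tfrac E2\nabla\big(V'^2|\nabla f|^2+k^2VV''f^2\big),$$
so the horizontal part of $\mathbf u^{(2)}$ is a gradient as well. The fields $\mathbf u^{(1)}\cdot\nabla\tilde{\mathbf u}-\tilde{\mathbf u}\cdot\nabla\mathbf u^{(1)}$ and $\tilde u_i\nabla u^{(1)}_i-u^{(1)}_i\nabla\tilde u_i$ are horizontal and divergence free, hence orthogonal to $\mathbf u^{(2)}$. After integration by parts, the first and third terms together are therefore minus the variation of
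$$\mathcal V=\tfrac14\|V\|^2\langle|\nabla f|^4\rangle+\tfrac{225}S\|\partial_z\mathbf u^{(2)}\|^2 .$$

Consider a Fourier component $\mathbf K$ of $f^2$, and let $C$ be the cosine of the angle between the two wave vectors that produce it. Then $K^2=2k^2(1+C)$. The associated shear profile is proportional to $\int_0^z(VV''-CV'^2)$ plus a multiple of $z$. Zero net flux makes this profile orthogonal to $z$. Thus
$$\mathcal V\propto\sum_{\mathbf K}\Omega(C)\,|(f^2)_{\mathbf K}|^2,\qquad\Omega(C)=C^2+\iota\,(1+C)\,d(C).$$
Here $\iota$ is a positive numerical multiple of $(E_0a_0)^2$, and $d(C)$ is the squared distance of that integral from the multiples of $z$.

With $Z=2z$, and up to a common factor, the integrals for $C=0$ and $C=1$ are
$$-4Z+\tfrac{20}3Z^3-\tfrac{28}5Z^5+\tfrac{12}7Z^7,\qquad-4Z+\tfrac43Z^3+\tfrac45Z^5-\tfrac47Z^7 .$$
In $L^2(0,1)$ they give $d(0)\approx0.1290$ and $d(1)\approx0.0598$. In terms of the envelopes $A=A_1+A_2e^{iay/N}$ and $B=B_1+B_2e^{iay/N}$,
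$$\mathcal V\propto\big\langle4\Omega(-1)(|A|^2+|B|^2)^2+2\Omega(1)(|A|^4+|B|^4)+16\,\Omega(0)|A|^2|B|^2\big\rangle .$$
This is a positive multiple of
$$F=\tfrac14(A_1^4+A_2^4+B_1^4+B_2^4)+A_1^2A_2^2+B_1^2B_2^2+\tfrac\beta2XY+\beta A_1A_2B_1B_2,$$
where
$$\beta=\frac{2+4\iota\,d(0)}{3+2\iota\,d(1)} .$$
Every $\beta\in(2/3,4)$ is attained.

The mean flow is driven only by the horizontally solenoidal part of the inertial forcing. If $\Pi$ is the projection onto that part, it equals
$$-EVV''\,\Pi(\nabla^2f\,\nabla f)=E(k_2^2-k_1^2)\,VV''\,\Pi(f_2\nabla f_1),$$
up to $O(k^4)$. Integrating twice with no slip and averaging over $z$ gives
$$\bar{\mathbf U}=m_0E(k_2^2-k_1^2)\,\Pi(f_2\nabla f_1)+O(k^4),\qquad m_0=\tfrac34\int(\tfrac14-z^2)V'^2\,dz>0 .$$
Products of three modes of one wave number with one mode of the other average to zero. The mean-flow term in Eq. (8) is therefore a positive multiple of the variation of $\langle|\Pi(f_2\nabla f_1)|^2\rangle$ for the modes $k_1$. For the modes $k_2$ it is the same multiple with the opposite sign.

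The wave vectors that contribute to this average in the limit are $(0,a/N)$, $(0,2a+a/N)$, $(\pm2a,a/N)$, and their negatives. The average is asymptotic to $4k^2\mathcal T$, where
$$4\mathcal T=(A_1A_2-B_1B_2)^2+(A_1B_2-A_2B_1)^2+A_1^2B_2^2+A_2^2B_1^2 .$$

It remains to include the plates. A constant $\Theta$ multiplies $R$ by $1+2L\Theta$. Also $\partial g_j/\partial\ln R=\|\nabla\tilde{\mathbf u}\|^2/\mathcal N=k^2(1+O(k))$, so $R$ and $\Theta$ shift both growth rates equally in the limit. The gradient in Eq. (2) is $-2\Theta-L\langle w,G_Dw\rangle$ to quadratic order, and its last term is asymptotically proportional to $X+Y$. After positive rescalings we obtain
$$
\begin{aligned}
\dot A_1&=(g_1+\Theta)A_1-\partial_{A_1}(F-\gamma\mathcal T),\\
\dot A_2&=(g_2+\Theta)A_2-\partial_{A_2}(F+\gamma\mathcal T),\\
\dot\Theta&=-\nu\,[\Theta+\tilde b\,(X+Y)/2],
\end{aligned}\tag{9}
$$
and the same equations for $B_1,B_2$. Here $\nu\propto1/t_p$, $\tilde b\propto b/(1+2b)$, and $\gamma\propto E_0/(3+2\iota d(1))$. Thus $\gamma>0$ and $\beta$ can be chosen independently.

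At finite $N$ the coefficients differ from those in Eq. (9) by $O(1/N)$, locally uniformly in $a_0,E_0$. At fixed $N$, the terms of higher order become arbitrarily small, with their derivatives, when the unscaled $g_j$, $1/t_p$, $\Theta$, and intensities are taken to zero in proportion.

We now turn to the square state of Eq. (9). Put
$$A_1,B_1=\sqrt P\,e^{\pm\phi/2},\qquad A_2,-B_2=\sqrt Q\,e^{\pm\chi/2},$$
so that $\mathcal S$ reverses $\phi$ and $\chi$. Absorbing a factor 2 into time gives
$$
\begin{pmatrix}\dot\phi\\\dot\chi\end{pmatrix}=\mathsf A\begin{pmatrix}\sinh\phi\\\sinh\chi\end{pmatrix},\qquad
\mathsf A=\begin{pmatrix}(\beta-1)P-(\beta+\gamma)Q&-(2-\beta+\frac\gamma2)Q\\-(2-\beta-\frac\gamma2)P&(\beta-1)Q-(\beta-\gamma)P\end{pmatrix},
$$
$$
\begin{aligned}
\dot P/P&=g_1+\Theta-[(1+\beta)P-(\beta+\gamma)Q]\cosh\phi-(2+\beta-\tfrac32\gamma)Q\cosh\chi,\\
\dot Q/Q&=g_2+\Theta-[(1+\beta)Q-(\beta-\gamma)P]\cosh\chi-(2+\beta+\tfrac32\gamma)P\cosh\phi .
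\end{aligned}\tag{10}
$$
Choose $\beta=5/2$ and $\gamma=\sqrt3$. Choose $g_1,g_2$ so that the square state $\phi=\chi=0$ has $P=\gamma+1$ and $Q=\gamma-1$. At fixed $\Theta$, the linearization of Eq. (10) is $-\operatorname{diag}(P,Q)\,\mathsf B$, and
$$
\mathsf A=\begin{pmatrix}1&\gamma-2\\\gamma+2&-1\end{pmatrix},\qquad
\mathsf B=\frac12\begin{pmatrix}7&4-5\gamma\\4+5\gamma&7\end{pmatrix}.
$$
Since $\det\mathsf B=27$, perturbations of $P,Q$ decay. The matrix $\mathsf A$ is nilpotent, so the oscillatory and CR instabilities of the square state meet here.

This double zero is unfolded regularly by $Q/P$ and $\gamma$. Indeed, $\operatorname{tr}\mathsf A=(\gamma-1)P-(\gamma+1)Q$. Along its zero set $P=\gamma+1$, $Q=\gamma-1$, the determinant is $\frac14(\gamma^2-1)^2-(4-\gamma^2)^2$, which has a simple zero at $\gamma=\sqrt3$. By a degree argument, all small values of the trace and determinant are also attained at large finite $N$.

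For small $\nu$ we reduce once more, to a center manifold with coordinates $p=\phi/(\gamma-1)$, $\dot p$, and the deviation $\vartheta$ of $\Theta$. Let $g$ be the common shift of $g_1,g_2$ caused by a change of $r$. On the kernel of $\mathsf A$ we have $(\phi,\chi)=(\gamma-1,\gamma+1)\,p$, and so $X-Y\simeq8p$.

On this kernel the hyperbolic cosines contribute $-4\gamma p^2$ to each of the two equations (10). With $\Sigma=g+\vartheta-4\gamma p^2$, it follows to leading order that
$$(\delta P,\delta Q)=\frac\Sigma{54}(3+5\gamma,\,3-5\gamma),\qquad\delta\ln\frac QP=-\frac29\Sigma,$$
$$\det\mathsf A=3\gamma\,\delta\ln\frac QP=-\frac{2\gamma}3\Sigma,\qquad\delta\frac{X+Y}2=\frac\Sigma9+2\gamma p^2 .$$
At $\dot p=0$ the angular equations give $\ddot p=-p\det\mathsf A$ to leading order. Therefore
$$
\begin{aligned}
\ddot p&=(\operatorname{tr}\mathsf A)\,\dot p+\tfrac{2\gamma}3(g+\vartheta)p-8p^3+\cdots,\\
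\dot\vartheta&=-\nu\big[\vartheta+\tfrac{\tilde b}9(g+\vartheta+14\gamma p^2)\big]+\cdots,
\end{aligned}\tag{11}
$$
where the trace is that of the square state.

Only the signs of these coefficients matter. They persist at large $N$, which we now fix. Give $p,\nu,\operatorname{tr}\mathsf A$ the order $\eta$, and give $\dot p,g,\vartheta$ the order $\eta^2$. The displayed terms are then of order $\eta^3$. By the symmetry $p\to-p$, the omitted ones are $O(\eta^4)$. Measuring $\vartheta$ from its value in the square state and rescaling, we obtain as $\eta\to0$
$$\ddot q=\varrho q-q^3-\varepsilon(m\dot q+\zeta q),\qquad\dot\zeta=-\alpha\zeta+q^2 .\tag{12}$$
Here $q\propto X-Y$, and $\varrho$ is an increasing affine function of $r$. The coupling $\varepsilon>0$ is of order $b$. The numbers $\alpha$ and $m$ are set freely by $\nu$ and the trace.

It therefore suffices to establish the cascade for Eq. (12) at small $\varepsilon$, in a form that survives small smooth symmetric perturbations. One then takes $\eta$ small, and after that the distance from onset. Both center manifolds attract, so stability carries over to Eqs. (1) and (2).

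Equation (12) is the extended Lorenz normal form [10]. Ovsyannikov and Turaev [11] used its weak-coupling limit near $\alpha=1$ to obtain a Lorenz attractor. Pokrovskii [12] derived a scaled separatrix map for the Lorenz equations at large Rayleigh number by matching. We use the same idea for $\alpha<1/2$, where first-order perturbation theory gives the map with controlled errors.

Let $q_0=\sqrt2\operatorname{sech}t$ be the separatrix at $\varepsilon=0$, $\varrho=1$. Define
$$\zeta_0(t)=\int_{-\infty}^te^{-\alpha(t-t')}q_0^2\,dt',\qquad J=\int e^{\alpha t}q_0^2\,dt,\qquad M(\alpha)=\tfrac12\int\dot\zeta_0^2\,dt .$$
Fourier transformation shows that $M'<0$. We set
$$m=\tfrac34M(\alpha),\qquad\delta^{1-\alpha}=\frac{\varepsilon\alpha J^2}{2\cdot16^\alpha},\qquad\varrho=1+\frac{2\delta\mu}{\varepsilon\alpha|M'(\alpha)|},\tag{13}$$
and use $\mu$, in a bounded interval, as the control parameter. Put $\ell=\ln(1/\varepsilon)$. Because $0<\alpha<1/2$,
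$$\varepsilon^2\ell^j\ll\delta\ll\varepsilon\ell^{-j}\quad\text{for every }j .\tag{14}$$

The square state $q=0$ is a saddle. The CR states $q\approx\pm1$ have one eigenvalue near $-\alpha$, and a complex pair with real part
$$-\frac\varepsilon2\Big(m-\frac2{2+\alpha^2}\Big)+o(\varepsilon).$$
To bound $m$, write
$$2M=\int q_0^4\,dt-\frac\alpha2\iint e^{-\alpha|t-t'|}q_0^2(t)\,q_0^2(t')\,dt\,dt' .$$
The first integral is $16/3$. The weight $q_0^2(t)q_0^2(t')$ has mass 16, and under it the means of $|t-t'|$ and $|t-t'|^2$ are $1$ and $\pi^2/6$. Using $e^{-x}\le1-x+x^2/2$ for $x\ge0$, we get
$$m\ge2-3\alpha\,(1-\alpha+\pi^2\alpha^2/12)>1\qquad(\alpha\le0.46).$$
The CRs are thus stable, which proves (ii).

To construct the return map, scale $\varrho$ to one. This divides $\varepsilon$ and $\alpha$ by $\sqrt\varrho$ and leaves $m$ fixed. For the new values, Eq. (13) gives $\varepsilon(M-\frac43m)=\delta(\mu+o(1))$. Put $q_\pm=(q\pm\dot q)/2$. Near the saddle take the section $|q_+|=|q_-|$, with coordinates $h,v$ defined by
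$$2q_+q_-=\delta h,\qquad\zeta=J(\delta/16)^{\alpha/2}\big(|h|^{\alpha/2}+v\big).$$
We identify points related by $\mathcal S$. At $h>0$ the orbit returns to the loop it came from, and at $h<0$ it changes to the other loop. We claim that as $\varepsilon\to0$ the return map converges to
$$\bar h=h-\mu+|h|^\alpha+|h|^{\alpha/2}v,\qquad\bar v=0,\tag{15}$$
with all derivatives, on compact sets where $h\ne0$ and $\bar h\ne0$.

Start with $q_+>0$ at time $-t_0$, where $e^{-2t_0}=\delta|h|/16$. Then $q_+$ agrees with its value on $q_0$ up to $O(\delta^{3/2})$. Define $t_1$ by $e^{-t_1}=\ell^2\sqrt\varepsilon$. The linearization about $q_0$ has solutions bounded by multiples of $e^{-|t|}$ and $e^{|t|}$, with constant Wronskian. The perturbing force is $O(\varepsilon e^{-|t|})$. Variation of constants on $[-t_0,t_1]$ gives
$$|q-q_0|+|\dot q-\dot q_0|=O(\varepsilon\ell e^t+\delta\ell e^{-t}).$$
Under this bound the nonlinear remainder is $o(\varepsilon e^{-|t|})$, so the estimate closes. It follows that $q^2$, $q\dot q$, and $\dot q^2$ differ from their separatrix values by $O(\varepsilon\ell)$, and that
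$$\zeta(t)=\zeta_0(t)+\zeta(-t_0)\,e^{-\alpha(t+t_0)}+O(\varepsilon\ell).$$

The function $H=\frac12(q^2-\dot q^2)-\frac14q^4$ satisfies $\dot H=\varepsilon(m\dot q^2+\zeta q\dot q)$. We have
$$\int\dot q_0^2\,dt=\tfrac43,\qquad\int\zeta_0q_0\dot q_0\,dt=-M,\qquad\int e^{-\alpha t}q_0\dot q_0\,dt=\tfrac\alpha2J .$$
Hence, by Eqs. (13) and (14),
$$H(t_1)=\delta h+\varepsilon\big[\tfrac43m-M+\tfrac\alpha2J\,\zeta(-t_0)e^{-\alpha t_0}\big]+O(\varepsilon^2\ell^4)=\delta(\bar h+o(1)).$$

After $t_1$, and as long as $|q_+|\le2|q_-|$, the equations are $\dot q_\pm=\pm q_\pm+O(\varepsilon\ell^4|q_-|)$. They give
$$q_-=2\sqrt2\,e^{-t}(1+o(1)),\qquad2q_+q_-=H(t_1)+O(\varepsilon^2\ell^8)=\delta(\bar h+o(1)).$$
The orbit therefore meets the section transversally when $e^{-2t}\sim\delta|\bar h|/16$. At that time $\zeta\sim Je^{-\alpha t}$, which means $\bar v=o(1)$.

This proves uniform convergence to Eq. (15). The same estimates hold for $h,v,\mu$ in fixed small complex neighborhoods, with $|h|$ read as $\pm h$. Cauchy's estimates then give convergence of the derivatives. Each return takes the time $\ln(1/\delta)+O(1)$.

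The cascade can now be read off from the map
$$\Phi_\mu(h)=h-\mu+|h|^\alpha .$$
On $h<0$ it has a quadratic maximum at $-h_c$, where $h_c=\alpha^{1/(1-\alpha)}$. The maximal value is $h_c(1-\alpha)/\alpha-\mu$. On $h>0$ the map is increasing and expanding, with range $(-\mu,\infty)$ and fixed point $h_\Gamma=\mu^{1/\alpha}$. This fixed point represents an unstable cycle $\Gamma$ around a CR state.

The maximum is mapped onto $h_\Gamma$ at the unique $\mu_\infty>0$ satisfying
$$\mu_\infty+\mu_\infty^{1/\alpha}=h_c(1-\alpha)/\alpha .\tag{16}$$
Substituting $h_c$ for $\mu_\infty$ on the left shows that $\mu_\infty>h_c$ exactly when $2\alpha+\alpha^{1+1/\alpha}<1$. This is our assumption $\alpha<\alpha_*$.

For $\mu\ge\mu_\infty$, the point $h_0=-h_c$ therefore has successive positive preimages $h_1<h_2<\cdots$. They converge to $h_\Gamma$ and increase with $\mu$. The maximal value decreases with $\mu$. For each $n\ge1$, the equation
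$$\Phi_\mu(-h_c)=h_{n-1}(\mu)$$
thus has exactly one solution $\mu_n>\mu_\infty$, and $\mu_1>\mu_2>\cdots\to\mu_\infty$.

At $\mu_n$ the critical point has period $n$, so the cycle is superstable. It contains exactly one negative $h$. The flow makes $n$ loops around one CR, changes sides, and repeats the motion transformed by $\mathcal S$. All these cycles stay uniformly away from $h=0$. Any finite number of them persist, on disjoint intervals, in every family close to Eq. (15).

For large $n$ we need persistence that is uniform in $n$. Equation (16) describes a quadratic homoclinic tangency of the return map, and we use the rescaling method for such tangencies [13]. The fixed point has one multiplier $\Lambda(\mu)>1$ and one arbitrarily close to zero. By the smooth section theorem [14], its local stable foliation then has any prescribed finite smoothness.

Straighten this foliation and the unstable manifold, and linearize the expanding quotient map. This gives local coordinates in which $\xi\to\Lambda(\mu)\xi$, while the transverse coordinate $v'$ contracts by a factor as small as we like. The coordinates depend smoothly on $\mu$ and continuously on the family. We orient $\xi$ like $h_\Gamma-h$.

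A fixed number $j_0$ of iterations leads from a point $\xi_0(\mu)>0$ of the unstable manifold, through the maximum, back to this neighborhood. The $\xi$-component of that passage is
$$\Delta(\mu)+c_0(\mu)(\xi-\xi_0)^2+O(|\xi-\xi_0|^3+|v'|),$$
with $c_0>0$ and $\Delta'>0$. The function $\Delta$ has a simple zero, which we again call $\mu_\infty$. These properties are open.

Precede the passage by $j=n-j_0$ local iterations, and put $\xi=\Lambda^{-j}(\xi_0+\Lambda^{-j}\Xi/c_0)$. The return after $n$ steps becomes
$$\bar\Xi=\Xi^2+\mathcal M+o(1),\qquad\mathcal M=c_0\Lambda^{2j}\big[\Delta(\mu)-\Lambda^{-j}\xi_0\big].\tag{17}$$
For bounded $\Xi,\mathcal M$, the remainder and its derivatives tend to zero as $n\to\infty$, uniformly over nearby families. So do the derivatives of the transverse component.

The parabola map has a stable fixed point exactly for $-\frac34<\mathcal M<\frac14$. Hence there is one $n_0$, valid for all nearby families, beyond which every $n$ has a stable window. Together with the finitely many cycles $n<n_0$, this proves (i).

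Write $\Lambda=\Lambda(\mu_\infty)$. Since $j\Lambda^{-j}\to0$, Eq. (17) puts the window at a distance asymptotic to $\xi_0\Lambda^{-j}/\Delta'$ from $\mu_\infty$. Its width is asymptotic to $\Lambda^{-2j}/(c_0\Delta')$. The iterates approach $\Gamma$ geometrically from both ends of the local passage. The deviations of the return times from the period of $\Gamma$ therefore have a convergent sum. This proves Eq. (3), with $2\pi/\omega$ equal to twice the period of $\Gamma$.

Finally, $\tau_n=2n[\ln(1/\delta)+O(1)]$ in the time unit of Eq. (12), uniformly in $n$. In the limit map, $\Lambda-1=(h_c/h_\Gamma)^{1-\alpha}$. Inserting this into Eq. (16) gives Eq. (4). This proves (iv). All conditions used for (i)–(iii) are open, which completes the proof. ∎

The constant in Eq. (4) depends only on the ratio $\alpha$ of two rates. It tends to $4.59$ as $\alpha\to0$, is about $3.81$ at $\alpha=1/3$, and is about $3.5$ at $\alpha_*$. It is the Floquet multiplier of the unstable cycle surrounding a CR state. The damping rate of the CRs themselves is constant to leading order across the whole cascade. In this regime the winding number grows because the orbit lands ever closer to the stable manifold of $\Gamma$. No growth in the attraction of the CRs, as invoked in Ref. [2], is needed.

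The regime differs from that of Ref. [2] in several ways. Here $\sigma\ll L$, the rolls carry sidebands, and the plates relax slowly. The winding number grows as $r$ decreases, and the windows are separated by gaps at large $n$. The proof gives no numerical bounds on $N$ or $b$, and it does not address perturbations that break the two imposed symmetries. With ideal thermostats and the parameters of ethanol–water, a slow concentration mode is the natural candidate for $\zeta$. That identification is a conjecture. It could be tested by computing the unstable cycle around a CR state and comparing its multiplier with the window spacings in Eq. (3).

---

[1] P. Le Gal, A. Pocheau, and V. Croquette, Phys. Rev. Lett. **54**, 2501 (1985); H. W. Müller and M. Lücke, Phys. Rev. A **38**, 2965 (1988); E. Moses and V. Steinberg, Phys. Rev. A **43**, 707 (1991).

[2] Ch. Jung, B. Huke, and M. Lücke, Phys. Rev. Lett. **81**, 3651 (1998).

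[3] B. Huke, M. Lücke, P. Büchel, and Ch. Jung, J. Fluid Mech. **408**, 121 (2000).

[4] B. Huke and M. Lücke, arXiv:physics/0603203. This paper uses two amplitudes per roll set to model the oscillations. Its amplitudes describe solutal and thermal rolls, and its coefficients are not derived from the field equations.

[5] S. Weggler, B. Huke, and M. Lücke, arXiv:0909.0860.

[6] E. Knobloch and D. R. Moore, Phys. Rev. A **37**, 860 (1988).

[7] M. Haragus and G. Iooss, *Local Bifurcations, Center Manifolds, and Normal Forms in Infinite-Dimensional Dynamical Systems* (Springer, 2011), Chap. 2. After subtracting $-2z\Theta$ from $\theta$, the linear operator is sectorial with compact resolvent, and its nonzero spectrum lies in the open left half plane. The remaining terms, including the trace in Eq. (2), are smooth from $H^2$ to $L^2$. These are the hypotheses needed.

[8] C. J. Chapman and M. R. E. Proctor, J. Fluid Mech. **101**, 759 (1980); E. Knobloch, Phys. Rev. A **40**, 1549 (1989).

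[9] E. D. Siggia and A. Zippelius, Phys. Rev. Lett. **47**, 835 (1981); L. M. Pismen, Phys. Lett. A **116**, 241 (1986).

[10] A. L. Shilnikov, L. P. Shilnikov, and D. V. Turaev, Int. J. Bifurcation Chaos **3**, 1123 (1993).

[11] I. I. Ovsyannikov and D. V. Turaev, arXiv:1508.07565.

[12] L. A. Pokrovskii, Theor. Math. Phys. **67**, 490 (1986). For numerically observed periodic windows of the Lorenz model, see C. Sparrow, *The Lorenz Equations* (Springer, 1982).

[13] N. K. Gavrilov and L. P. Shilnikov, Math. USSR Sb. **17**, 467 (1972) and **19**, 139 (1973); L. Tedeschini-Lalli and J. A. Yorke, Commun. Math. Phys. **106**, 635 (1986). The two exponents in Eq. (3) are those of this general theory.

[14] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583 (Springer, 1977). The invariant section of a $C^j$ fiber contraction is $C^j$ if the contraction factor, multiplied by the $j$th power of the Lipschitz constant of the base map in the graph transform, is less than one.
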